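# Twist-Four Contribution to the Moments of the Structure Function $g_1$ and Calculation of its Anomalous Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond the first moment, the logarithmic $Q^2$ dependence of the twist-4 correction to $g_1$ is either fitted or neglected in analyses of data. We calculate its quark–gluon part for all odd Nachtmann moments at leading logarithmic order. Of the $n$ quark–gluon operators allowed in the $n$-th moment, the operator product expansion selects a single combination, with coefficient $(n^2+3n+4)/(n+2)^2$. For any number of colors this combination evolves with the *unpolarized* twist-2 anomalous dimensions of spin $n+1$, in both the nonsinglet and the singlet channel, up to a source term from four-parton operators. If the four-parton correlations vanish at one scale they vanish at all scales, and the twist-4 part of $g_1$ then obeys the evolution equations of $F_2$. The nonsinglet exponents for $n=3,5,7$ and four flavors are 0.837, 1.080 and 1.255, compared with fitted values between 2.2 and 2.6.

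## I. INTRODUCTION

Power corrections to the spin structure function $g_1$ measure how a struck quark is correlated with the color field of a polarized nucleon. They are separated from the leading twist only through their dependence on $Q^2$. The outcome of a twist analysis therefore depends on the logarithms that accompany each power of $1/Q^2$.

Osipenko *et al.* [1] evaluated the proton Nachtmann moments up to $n=7$ from world data and decomposed them into twist-2, twist-4 and twist-6 terms. Since the higher-twist anomalous dimensions were not known, they were treated as free parameters, and they came out much larger than the leading-twist ones. Current phenomenology still works without this input. The recent JAM analysis [2], for instance, uses a term $c(x)/Q^2$ with no logarithmic evolution (see Ref. [3] for a review).

The theory is complete for the first moment. It contains one twist-4 operator, whose coefficient [4,5] and nonsinglet [4] and singlet [6] anomalous dimensions are known. For higher moments, the tree-level expansion [7,8] and the one-loop mixing kernels [9,10] are available in general form, but the number of coupled operators grows with $n$.

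The work closest to ours is that of Braun and Manashov [11]. In a study of kinematic corrections to off-forward reactions, they found a series of genuine twist-4 nonsinglet operators with leading-twist anomalous dimensions. That series accounts for one eigenvector of an $n\times n$ matrix at each $n$.

In this paper we show that the Nachtmann moments of $g_1$ contain this eigenvector and none of the other $n-1$. We obtain its coefficient in closed form and extend the result to the singlet channel. To our knowledge this decoupling has not been noticed before. It resembles the one found by Ali, Braun and Hiller [12] for the twist-3 part of $g_2$, which however requires $N_c\to\infty$. Four-parton operators also contribute for $n\ge3$. We show how they enter, but we do not calculate their contribution.

Section II defines the operators and states the results. The coefficient is derived in Sec. III. In Sec. IV we obtain the evolution and compare it with Ref. [1], and we conclude in Sec. V. The Appendix checks the nonsinglet anomalous dimension by an independent method.

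## II. MOMENTS OF $g_1$ AND TWIST-FOUR OPERATORS

For odd $n$ the Nachtmann moments are [13]

$$
M_n(Q^2)=\int_0^1dx\,\frac{\xi^{n+1}}{x^2}\left\{\left[\frac{x}{\xi}-\frac{n^2}{(n+2)^2}\frac{M^2x\xi}{Q^2}\right]g_1-\frac{4n}{n+2}\frac{M^2x^2}{Q^2}\,g_2\right\},
\tag{1}
$$

where $M$ is the nucleon mass and $\xi=2x/(1+\sqrt{1+4M^2x^2/Q^2})$. Only symmetric traceless operators of rank $n$ contribute to $M_n$. The twist-4 term was parameterized in Ref. [1] as

$$
M_n^{(4)}(Q^2)=\delta a_n^{(4)}\,L^{\delta\gamma_n^{(4)}}\,\frac{\mu^2}{Q^2},\qquad L=\frac{\alpha_s(Q^2)}{\alpha_s(\mu^2)} .
\tag{2}
$$

We take the quarks to be massless and use Euclidean notation, with $\hat a=a_\mu\gamma_\mu$. The field strength $F_{\mu\nu}=[D_\mu,D_\nu]$ includes the coupling, and $F_{z\beta}=z_\alpha F_{\alpha\beta}$ for a vector $z$. With $\mathbb F=\frac12\gamma_\mu\gamma_\nu F_{\mu\nu}$ one has $\hat D^2=D^2+\mathbb F$. The dual tensor is defined by $\tilde{\mathbb F}=\mathbb F\gamma_5$, so that

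$$
\tfrac12[\hat z,\mathbb F]=F_{z\beta}\gamma_\beta,\qquad \tfrac12\{\hat z,\mathbb F\}=\tilde F_{z\beta}\gamma_\beta\gamma_5 .
\tag{3}
$$

We write $\langle Y\rangle$ for the forward nucleon matrix element of $\bar\psi Y\psi$. The Dirac equation gives $\langle\hat DY\rangle=\langle Y\hat D\rangle=0$.

After use of the equations of motion, and up to total derivatives, a twist-4 operator contains three or four fields. The *three-parton* operators are $\bar\psi F\psi$ and $FFF$, with derivatives. The *four-parton* operators are $\bar\psi FF\psi$, $\bar\psi\psi\bar\psi\psi$ and $FFFF$. A quark bilinear containing $D_\mu F_{\mu\nu}$ belongs to the second class.

For each flavor we introduce

$$
O_n=\big\langle\hat z\gamma_5(z\cdot D)^{n-1}\big\rangle,\qquad
R_n=\sum_{a+b=n-1}\big\langle(z\cdot D)^a\,\tilde F_{z\beta}\gamma_\beta\,(z\cdot D)^b\big\rangle ,
\tag{4}
$$

with traces subtracted. Both are proportional to the unique traceless tensor $T_n$ built from the nucleon spin and $n-1$ momenta. We set $O_n=a_nT_n$ and $R_n=-M^2r_nT_n$, where $a_n=\int_0^1dx\,x^{n-1}(\Delta q+\Delta\bar q)$.

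Our first result is that, with tree-level coefficient functions,

$$
M_n(Q^2)=\frac12\sum_fe_f^2\left[a_n^f+c_n\frac{M^2}{Q^2}\,r_n^f\right]+\frac{C_n\cdot X_n}{Q^2}+\mathcal O(Q^{-4}),\qquad c_n=\frac{n^2+3n+4}{(n+2)^2}.
\tag{5}
$$

Here $X_n$ is the vector of four-parton matrix elements, including the powers of the coupling that accompany them, and $C_n$ is a numerical vector.

Our second result is that, at one loop,

$$
\frac{dr_n}{d\ln Q^2}=-\frac{\alpha_s}{4\pi}\left[\gamma_{n+1}\,r_n+m_n\cdot X_n\right],\qquad
\frac{dX_n}{d\ln Q^2}=-\frac{\alpha_s}{4\pi}\,\Gamma_nX_n .
\tag{6}
$$

The constants $m_n$ and $\Gamma_n$ are determined by the kernels of Refs. [9,10] and will not be needed. For nonsinglet combinations,

$$
\gamma_N=C_F\left[4S_N-3-\frac{2}{N(N+1)}\right],\qquad S_N=\sum_{j=1}^N\frac1j .
\tag{7}
$$

In the singlet channel $r_n$ stands for the pair $(\sum_fr_n^f,\;r_n^g)$, where $r_n^g$ is defined in Sec. IV. Then $\gamma_N$ is the unpolarized twist-2 matrix. Its $qq$ entry is Eq. (7), and

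$$
\gamma_N^{qg}=-2N_f\frac{N^2+N+2}{N(N+1)(N+2)},\qquad
\gamma_N^{gq}=-2C_F\frac{N^2+N+2}{N(N^2-1)},
$$

$$
\gamma_N^{gg}=4N_c\left[S_N-\frac1{N(N-1)}-\frac1{(N+1)(N+2)}\right]-\beta_0 ,
\tag{8}
$$

with $\beta_0=(11N_c-2N_f)/3$.

## III. OPERATOR PRODUCT EXPANSION

In this section $\simeq$ denotes equality up to four-parton operators. Integrals over $u$ run from 0 to 1, and we write $\bar u=1-u$ and $s=2u-1$. The symbol $\partial$ means $\partial/\partial z$.

### A. Projection onto the Nachtmann Moments

Tree diagrams in which the two photons couple to different quark lines give four-quark operators. We therefore need only the handbag term $\bar\psi(0)\gamma_\mu S(0,z)\gamma_\nu\psi(z)$. The crossed term doubles the contributions of odd rank and cancels those of even rank.

The propagator in a background field is $S=-\hat D(-D^2-\mathbb F)^{-1}$. Up to terms containing $D_\mu F_{\mu\nu}$ or two field strengths, it equals [7]

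$$
S(0,z)\simeq-\frac1{2\pi^2}\left[\frac{\hat z}{z^4}+\frac1{4z^2}\int du\,\big(u\,\hat z\,\mathbb F(u)+\bar u\,\mathbb F(u)\,\hat z\big)\right][0,z].
\tag{9}
$$

Here $[0,z]$ is the straight Wilson line, and $F(u)=e^{uz\cdot D}Fe^{-uz\cdot D}$ is the field at the point $uz$ transported to the origin. Likewise $[0,z]\psi(z)=E\psi(0)$, with $E=e^{z\cdot D}$.

By Eq. (3), the integrand in Eq. (9) is $\gamma_\alpha(sF_{z\alpha}+\gamma_5\tilde F_{z\alpha})$. The part of the handbag that is antisymmetric in $\mu,\nu$ is thus proportional to $\epsilon_{\mu\nu\alpha\beta}B_{\alpha\beta}$, where

$$
B_{\alpha\beta}\simeq\frac{z_\alpha J_\beta}{z^4}+\frac1{4z^2}\int du\,\big\langle\gamma_\beta\big(s\gamma_5F_{z\alpha}(u)-\tilde F_{z\alpha}(u)\big)E\big\rangle,\qquad J_\beta=\langle\gamma_\beta\gamma_5E\rangle .
\tag{10}
$$

A symmetric traceless operator of rank $n$ defines a harmonic polynomial $H_n(z)$. It enters the antisymmetric part of $B_{\alpha\beta}$ as $\mathcal L_{\alpha\beta}H_n$, with $\mathcal L_{\alpha\beta}=z_\alpha\partial_\beta-z_\beta\partial_\alpha$. This is multiplied by $1/z^4$ at twist 2 and by $1/z^2$ at twist 4.

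The generator $\mathcal L_{\alpha\beta}$ commutes with $z^2$, and $\mathcal L_{\alpha\beta}\mathcal L_{\alpha\beta}H_n=-2n(n+2)H_n$. Operators in other Lorentz representations cannot form a scalar with the single vector $z$. The operators that contribute to Eq. (1) are therefore isolated by

$$
W\equiv\mathcal L_{\alpha\beta}B_{\alpha\beta}=\sum_n\left[\frac{W_n^{(2)}(z)}{z^4}+\frac{W_n^{(4)}(z)}{z^2}+\dots\right],
\tag{11}
$$

where the $W_n$ are harmonic of degree $n$.

The Fourier transform commutes with rotations. It maps $H_n(z)/(z^2)^p$ to

$$
i^n\pi^2\,2^{4+n-2p}\,\frac{\Gamma(n+2-p)}{\Gamma(p)}\,\frac{H_n(q)}{(Q^2)^{n+2-p}} .
$$

Comparing $p=1$ with $p=2$, we find

$$
M_n\;\propto\;W_n^{(2)}+\frac{4n}{Q^2}\,W_n^{(4)} .
\tag{12}
$$

### B. Reduction of the Quark–Gluon Operators

In an operator with one field strength, let $k$ denote a factor $z\cdot D$ to the left of $F$, and $l$ such a factor to its right. Then $F(u)E$ corresponds to $e^\omega F$, and we define

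$$
\omega=uk+\bar ul=\tfrac12(k+l)+\tfrac s2(k-l),\qquad
y=uk-\bar ul=\tfrac s2(k+l)+\tfrac12(k-l).
\tag{13}
$$

For a polynomial $f(u,k,l)$ we write

$$
\mathcal A[f]=\int du\,\langle fe^\omega F_{z\beta}\gamma_\beta\gamma_5\rangle,\qquad
\mathcal B[f]=\int du\,\langle fe^\omega\tilde F_{z\beta}\gamma_\beta\rangle .
\tag{14}
$$

Integrating $[z\cdot D,D_\beta]=F_{z\beta}$ gives the exact relations

$$
ED_\beta=D_\beta E+\int du\,F_{z\beta}(u)E,\qquad
\partial_\beta E=D_\beta E+\int du\,\bar u\,F_{z\beta}(u)E .
\tag{15}
$$

Contracting the first with $\gamma_\beta\gamma_5$ yields $\mathcal A[1]=0$. This holds at each order in $z$, so $\mathcal A[\omega]=0$ as well.

At order $z^n$ the operators have degree $n-1$ in $k$ and $l$. We have $y=s\omega+2u\bar u(k-l)$ and $d\omega/du=k-l$. An integration by parts then gives $(n-1)\int du\,y\,\omega^{n-2}=(n+1)\int du\,s\,\omega^{n-1}$. Also, $\int du\,\omega^{n-1}=\frac1n\sum_{a+b=n-1}k^al^b$. Hence, at order $z^n$,

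$$
\mathcal A[y]=(n+1)\mathcal A[s],\qquad \mathcal B[\omega]=(n-1)\mathcal B[1],\qquad \mathcal B[1]=\frac{R_n}{n!}.
\tag{16}
$$

We also need to reduce operators in which $v_\beta=F_{z\beta}$ is contracted with a derivative. In their presence derivatives commute, up to four-parton terms. Let $D$ stand to the right of $v$ and $D'$ to its left, so that $\kappa=D'-D$ acts on $F$. Then $z\cdot v=0$, $\kappa\cdot v\simeq0$ and $z\cdot\kappa=k-l$. Denoting by $\gamma(a,b,c)$ the antisymmetrized product of $\hat a,\hat b,\hat c$, we have

$$
\hat z\hat v\hat D=\gamma(z,v,D)-l\hat v+(v\cdot D)\hat z,\qquad
\hat D'\hat v\hat z=-\gamma(z,v,D')-k\hat v+(v\cdot D')\hat z .
$$

Both expressions vanish between the quark fields. Their sum gives

$$
2(v\cdot D)\hat z\simeq(k+l)\hat v+\gamma(z,v,\kappa).
$$

By the Bianchi identity, $\gamma(z,v,\kappa)=-\frac12(k-l)\{\hat z,\mathbb F\}$. The same steps apply with $F$ and $\tilde F$ interchanged. Using Eq. (3) we obtain

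$$
\begin{aligned}
\int du\,f\,\langle\hat z\gamma_5F_{z\beta}(u)D_\beta E\rangle&\simeq\tfrac12\mathcal A[(k+l)f]-\tfrac12\mathcal B[(k-l)f],\\
\int du\,f\,\langle\hat z\,\tilde F_{z\beta}(u)D_\beta E\rangle&\simeq\tfrac12\mathcal B[(k+l)f]-\tfrac12\mathcal A[(k-l)f].
\end{aligned}
\tag{17}
$$

The quark–gluon operators thus reduce to the two types in Eq. (14). For odd $n$, charge conjugation selects polynomials symmetric in $k,l$ for the $\tilde F$ type and antisymmetric ones for the $F$ type. This leaves $n$ operators of rank $n$.

### C. The Twist-Four Coefficient

The first term of Eq. (10) contributes to $W$ the amount

$$
W_0=\frac{z^2\,\partial\cdot J-(2+z\cdot\partial)(z\cdot J)}{z^4}.
\tag{18}
$$

Its twist-2 part is

$$
W_n^{(2)}=-\frac{n+2}{(n-1)!}\,O_n .
\tag{19}
$$

At twist 4 we need $\partial\cdot J$ and the traces of $z\cdot J$. Equation (15) gives

$$
\partial\cdot J=\mathcal A[\bar u]=-\tfrac12\mathcal A[s],\qquad
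\partial^2E\simeq D^2E+2\int du\,\bar u\,F_{z\beta}(u)D_\beta E .
\tag{20}
$$

To evaluate the $D^2$ term we use

$$
\hat zD^2=2(z\cdot D)\hat D-\hat D\hat z\hat D-\hat z\mathbb F,\qquad e^l=\int du\,[1-\bar u(k-l)]\,e^\omega .
$$

Together with Eqs. (3) and (15), these give

$$
\langle\hat z\gamma_5D^2E\rangle=-2\mathcal A[k]-(\mathcal A+\mathcal B)[1-\bar u(k-l)].
$$

By Eq. (17), the other term of $\partial^2E$ adds $\mathcal A[\bar u(k+l)]-\mathcal B[\bar u(k-l)]$. Since $2uk=\omega+y$, the sum is

$$
\langle\hat z\gamma_5\partial^2E\rangle\simeq-\mathcal B[1]-\mathcal A[1+2uk]=-\mathcal B[1]-\mathcal A[y].
$$

At order $z^n$, Eq. (16) then leads to

$$
\partial^2(z\cdot J)=2\,\partial\cdot J+\langle\hat z\gamma_5\partial^2E\rangle\simeq-\mathcal B[1]-(n+2)\mathcal A[s].
\tag{21}
$$

A homogeneous polynomial $P$ of degree $n+2$ equals its harmonic part plus $z^2\,\partial^2P/[4(n+2)]$, up to terms proportional to $z^4$. On such a polynomial $2+z\cdot\partial$ takes the value $n+4$. The contribution of Eq. (18) to $W_n^{(4)}$ is therefore

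$$
\partial\cdot J-\frac{n+4}{4(n+2)}\,\partial^2(z\cdot J)\simeq\frac{n+4}{4(n+2)}\,\mathcal B[1]+\frac{n+2}{4}\,\mathcal A[s].
\tag{22}
$$

The second term of Eq. (10) has the form $K_{\alpha\beta}/(4z^2)$, with $z_\alpha K_{\alpha\beta}=0$. For such a tensor $\mathcal L_{\alpha\beta}K_{\alpha\beta}=-\partial_\alpha(z_\beta K_{\alpha\beta})$. The derivative acts on $\hat z$ and on $E$, while its action on the field strength gives only four-parton terms. With Eqs. (17), (13) and (16), the contribution to $W_n^{(4)}$ is

$$
\tfrac14\mathcal B[1+\omega]-\tfrac14\mathcal A[s+y]=\frac n4\,\mathcal B[1]-\frac{n+2}{4}\,\mathcal A[s].
\tag{23}
$$

The operator $\mathcal A[s]$ cancels between Eqs. (22) and (23) for every $n$, leaving

$$
W_n^{(4)}\simeq\frac{n^2+3n+4}{4(n+2)}\,\frac{R_n}{n!}.
\tag{24}
$$

Inserting Eqs. (19) and (24) into Eq. (12) gives $M_n\propto O_n-c_nR_n/Q^2$. The parton-model term fixes the overall normalization, and Eq. (5) follows.

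For $n=1$ there are no four-parton operators and $c_1=8/9$. Equation (5) then reproduces the known term $\frac49(M^2/Q^2)\sum_fe_f^2f_2^f$ [5], with $r_1$ equal to the usual matrix element $f_2$.

## IV. EVOLUTION OF THE TWIST-FOUR TERM

### A. Anomalous Dimensions

We now relate $R_n$ to the divergence of a twist-2 operator. The use of this divergence is due to Ref. [11]. Here we need the explicit form (4) of the resulting operator, as well as its singlet mixing.

We rely on the following established facts.

1. At one loop an operator mixes only with operators containing at least as many fields. The block that preserves the number of fields is a sum of $2\to2$ kernels [9,10].
2. These kernels conserve the total helicity $\Lambda$ of the fields, as do tree-level $2\to2$ amplitudes in massless QCD [10,14]. The combinations $F\pm\tilde F$ carry $\Lambda=\pm1$, and a chirally even pair $\bar\psi,\psi$ carries $\Lambda=0$.
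3. In the free theory, chirally even quark bilinears are linear combinations of the conformal twist-2 operators $\mathcal O_N$ and their total derivatives. All linear relations among these follow from the conservation laws $\operatorname{div}\mathcal O_N=0$ [15]. At one loop the $\mathcal O_N$ evolve with the usual twist-2 anomalous dimensions [16].

Let $\mathcal V$ be the space of three-parton operators, taken modulo four-parton operators and modulo total derivatives *of three-parton operators*. By facts 1 and 2, the one-loop mixing matrix acts on $\mathcal V$ and commutes with $\Lambda$. In the interacting theory $\operatorname{div}\mathcal O_N$ starts with three fields, so it defines an element of $\mathcal V$.

Take $z^2=0$. The Dirac equation gives the operator identity

$$
V_n\equiv\sum_{a+b=n-1}\bar\psi(z\cdot D)^aF_{z\beta}\gamma_\beta(z\cdot D)^b\psi=-\nabla_\beta\big[\bar\psi\gamma_\beta(z\cdot D)^n\psi\big],
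\tag{25}
$$

where $\nabla$ is the total derivative. Up to operators with three or more fields, the bracket is a combination of the $\mathcal O_N$ with $N\le n+1$ and their derivatives.

The right-hand side of Eq. (25) vanishes for free fields. By fact 3 it is therefore built, in $\mathcal V$, from the operators $\operatorname{div}\mathcal O_N$ and their derivatives. For $N\le n$, dimensional counting requires at least one further total derivative, so these terms vanish in $\mathcal V$. For $N=n+1$, parity selects the unpolarized quark operator. Hence

$$
V_n=\rho_n\operatorname{div}\mathcal O^q_{n+1}\quad\text{in }\mathcal V,
\tag{26}
$$

with a number $\rho_n$ that does not depend on flavor.

Define $V_n^g=\rho_n\operatorname{div}\mathcal O^g_{n+1}$, where $\mathcal O^g_{n+1}$ is the unpolarized gluon operator. Taking a divergence commutes with renormalization. Thus $V_n$ and $V_n^g$ evolve in $\mathcal V$ with the anomalous dimensions (7) and (8) at $N=n+1$. The same is true of $\Lambda V_n$ and $\Lambda V_n^g$, because $\Lambda$ commutes with the mixing matrix.

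Acting on $V_n$, the operator $\Lambda$ replaces $F$ by $\tilde F$. The result is exactly the operator in $R_n$. We define $r_n^g$ as the reduced matrix element of $\Lambda V_n^g$, normalized in the same way as $r_n$.

Total derivatives have no forward matrix elements, so the only terms lost in passing to $\mathcal V$ are four-parton ones. This gives the first of Eqs. (6). The second follows from fact 1, since a twist-4 operator has at most four fields.

The case $n=1$ provides a check in both channels. The nonsinglet value is $\gamma_2=32/9$, as in Ref. [4]. Conservation of the energy-momentum tensor implies $r_1^g=-\sum_fr_1^f$. The singlet value is then $\gamma_2^{qq}-\gamma_2^{qg}=32/9+2N_f/3$, as in Ref. [6].

### B. $Q^2$ Dependence of the Moments

In a nonsinglet channel, the solution of Eqs. (5) and (6) has the form

$$
Q^2M_n^{(4)}(Q^2)=A_n\,L^{\gamma_{n+1}/\beta_0}+\sum_iB_{n,i}\,L^{\lambda_{n,i}/\beta_0}.
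\tag{27}
$$

The $\lambda_{n,i}$ are the eigenvalues of $\Gamma_n$, and the $B_{n,i}$ are linear in $X_n(\mu^2)$. Powers of $\ln L$ can appear if eigenvalues coincide. The other $n-1$ eigenvalues of the quark–gluon mixing matrix are absent, whatever the target and whatever the size of $X_n$. In the singlet channel the first term is replaced by two, governed by the eigenvalues $\gamma^\pm_{n+1}$ of the unpolarized matrix.

If $X_n$ vanishes at one scale, it vanishes at every scale. Setting $X_n=0$, which we call the *three-parton approximation*, is therefore consistent with the evolution and independent of the operator basis. It is nevertheless an assumption about the nucleon, and no small parameter controls it. In this approximation the nonsinglet ansatz (2) is exact at leading order, with

$$
\delta\gamma_n^{(4)}=\frac{\gamma_{n+1}}{\beta_0},\qquad
\delta a_n^{(4)}=\frac{c_nM^2}{2\mu^2}\sum_fe_f^2\,r_n^f(\mu^2).
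\tag{28}
$$

The result is equally simple in $x$ space. Let $h(x,Q^2)$ be defined by $\int_0^1dx\,x^{n-1}h=Q^2M_n^{(4)}$ for odd $n$. Then $h/Q^2$ is the twist-4 part of $g_1$ before the target-mass corrections of the operator product expansion are applied. Since $\gamma_{n+1}=-2\int_0^1dt\,t^nP_{qq}(t)$, its nonsinglet part satisfies

$$
\frac{\partial h(x,Q^2)}{\partial\ln Q^2}=\frac{\alpha_s}{2\pi}\int_x^1dt\,P_{qq}(t)\,h\!\left(\frac xt,Q^2\right)
\tag{29}
$$

in the three-parton approximation. This is the leading-order equation for $F_2$. In the same way, the singlet part and its gluonic partner evolve like the unpolarized densities $x\Sigma$ and $xg$.

**TABLE I.** Twist-4 coefficients and exponents for $N_c=3$ and $N_f=4$. The third column is the nonsinglet twist-2 exponent. The last column gives the values fitted in Ref. [1], where nonsinglet evolution was assumed for the leading twist.

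| $n$ | $c_n$ | $\gamma_n/\beta_0$ | $\gamma_{n+1}/\beta_0$ | $\gamma^-_{n+1}/\beta_0$ | $\gamma^+_{n+1}/\beta_0$ | fitted $\delta\gamma_n^{(4)}$ |
|---|---|---|---|---|---|---|
| 3 | 22/25 | 0.667 | **0.837** | 0.817 | 1.85 | $2.2\pm0.3^{+0.8}_{-0.9}$ |
| 5 | 44/49 | 0.971 | **1.080** | 1.074 | 2.46 | $2.3\pm0.5^{+0.5}_{-0.2}$ |
| 7 | 74/81 | 1.174 | **1.255** | 1.252 | 2.87 | $2.6\pm0.4^{+0.2}_{-0.1}$ |

The numerical values are collected in Table I. They have several consequences for twist analyses.

- In the three-parton approximation the twist-4 exponent is no longer a free parameter. The fitted strength then measures the matrix element of one specified local operator, as it does for $n=1$.

- The nonsinglet quark–gluon term runs only slightly faster than the leading twist. Their ratio behaves as $L^{\Delta_n}/Q^2$, with
$$
\Delta_n=\frac{\gamma_{n+1}-\gamma_n}{\beta_0}=\frac{4C_F(n+1)}{\beta_0\,n(n+2)} .
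\tag{30}
$$
This equals 0.17, 0.11 and 0.08 for $n=3,5,7$, and it vanishes at large $n$.

- Over a range in which $\alpha_s$ halves, the coefficient of $1/Q^2$ in this term is multiplied by 0.56, 0.47 and 0.42 for $n=3,5,7$. The fitted exponents would give 0.22, 0.20 and 0.16, while a scale-independent ansatz gives 1.

- The fitted exponents exceed the calculated nonsinglet ones by about 1.4, 2.3 and 3.3 standard deviations, with errors added in quadrature. They should be regarded as effective parameters, distinct from the one-loop anomalous dimensions of the quark–gluon operators.

The last difference may come from four-parton terms, from the correlation with a twist-6 term of opposite sign, or from higher orders. Higher orders are known to be large in this region. The resummed twist-2 moment $n=7$ of Ref. [1] falls by a factor of about 6.6 between 1 and 10 (GeV/c)$^2$, far more than its one-loop exponent implies. We have not refitted the data and cannot distinguish among these possibilities.

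## V. CONCLUSIONS

We have derived the quark–gluon part of the twist-4 correction to every odd Nachtmann moment of $g_1$ at leading logarithmic order. A cancellation between the trace terms and the background-field term of the handbag diagram leaves a single operator for each moment. Its anomalous dimensions, including the singlet mixing, are those of the unpolarized twist-2 operators of the next spin. This extends the known result for the first moment to all odd $n$, at finite $N_c$.

In the three-parton approximation the exponents fitted in Ref. [1] are replaced by calculated numbers. Global analyses can then evolve the twist-4 term with the same equations they already use for $F_2$.

Two parts of the problem remain open. The first is the four-parton terms in Eq. (27), which are of the same formal order and need not decrease faster with $Q^2$. For example, $\alpha_s$ times a product of two conserved currents has exponent 1 at large $N_c$. The second is the radiative correction to $c_n$, which is needed before twist 4 can be treated with the accuracy now standard at leading twist.

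## APPENDIX: DIRECT CHECK OF THE NONSINGLET ANOMALOUS DIMENSION

We verify the nonsinglet result of Sec. IV A directly from the one-loop kernels. For one quark chirality, consider the operators $\bar\psi\,p(k,l)\,\hat z\mathbb F\,\psi$, where $p$ is homogeneous of degree $n-1$. By Eq. (3), $R_n$ is the charge-conjugation-even axial combination of these with

$$
p_*=\sum_{a+b=n-1}k^al^b=\frac{k^n-l^n}{k-l}.
\tag{A1}
$$

Label the antiquark, gluon and quark by 1, 2, 3, with momenta $\lambda_i\tilde\lambda_i$. For $z=\eta\tilde\eta$ let $\sigma_i=\langle\eta\lambda_i\rangle$ and $\tau_i=[\tilde\eta\tilde\lambda_i]$. The vertex of the operator is $\langle23\rangle\,\tau_1\sigma_2\,p$.

Modulo total derivatives, $\sum_i\lambda_i\tau_i=0$, so that $\langle23\rangle/\tau_1=\langle31\rangle/\tau_2=\langle12\rangle/\tau_3$. The vertex is this common ratio times $\tau_1^2\sigma_2\,p$. The conformal Casimir operator of each pair commutes with the form of the ratio that contains its own bracket. The three Casimir operators therefore act on $p$ as they would for collinear fields of conformal spins $(j_1,j_2,j_3)=(\frac32,1,\frac12)$.

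The $2\to2$ kernels are the same functions of the pair Casimir operators at every twist [10,17]. Taking them from the twist-3 problem [18], the anomalous dimension matrix is

$$
\mathbb H=N_c\left(h_{12}+h_{23}-\tfrac32\right)-\frac1{N_c}\left(h_{13}+v_{12}+u_{23}-\tfrac32\right).
\tag{A2}
$$

On a pair of conformal spin $j_i+j_j+r$, the eigenvalues are

$$
h_{12}=S_r+S_{r+3},\qquad h_{23}=S_r+S_{r+1},\qquad h_{13}=S_r+S_{r+2},
$$

$$
v_{12}=\frac{2(-1)^r}{(r+1)(r+2)(r+3)},\qquad u_{23}=\frac{(-1)^r}{r+1}.
$$

On the monomials $e_a=k^al^b$, with $a+b=a'+b'=n-1$, the first two act as

$$
\begin{aligned}
h_{12}e_a&=(S_a+S_{a+3})\,e_a-\sum_{a'<a}\left(\frac1{a-a'}-\frac1{a+3}\right)e_{a'},\\
h_{23}e_a&=(S_b+S_{b+1})\,e_a-\sum_{b'<b}\left(\frac1{b-b'}-\frac1{b+1}\right)e_{a'}.
\end{aligned}
\tag{A3}
$$

Sum these over $a$. The coefficient of $e_{a'}$ is $S_{n+2}+S_{a'}-S_{b'}$ in the first line and $S_n+S_{b'}-S_{a'}$ in the second. Hence $(h_{12}+h_{23})p_*=(S_n+S_{n+2})p_*$.

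The remaining kernels have the integral forms

$$
\begin{aligned}
h_{13}p&=\int_0^1\frac{d\alpha}{\alpha}\left[2p(k,l)-\bar\alpha^2p(\bar\alpha k,l-\alpha k)-p(k-\alpha l,\bar\alpha l)\right],\\
(k-l)\,u_{23}p&=\int_l^kdw\,p(k,k-w),\\
(l-k)\,v_{12}p&=\int_0^ldw\left(1-\frac wl\right)^2p(l-w,l)-\int_0^kdw\left(1-\frac wk\right)^2p(l-w,l),
\end{aligned}
\tag{A4}
$$

with $\bar\alpha=1-\alpha$. The first of these gives

$$
h_{13}k^n=S_{n+2}k^n+\int_0^ldw\,p_*(k,k-w),
$$

$$
h_{13}l^n=\left(S_n+\tfrac32\right)l^n+\int_0^kdw\left(1-\frac wk\right)^2p_*(l-w,l).
$$

Term-by-term integration also gives

$$
\int_0^kdw\,p_*(k,k-w)=S_nk^n,\qquad
\int_0^ldw\left(1-\frac wl\right)^2p_*(l-w,l)=\left(S_{n+2}-\tfrac32\right)l^n .
$$

Combining these relations, we find

$$
\begin{aligned}
h_{13}k^n+(k-l)\,u_{23}p_*&=(S_n+S_{n+2})\,k^n,\\
h_{13}l^n+(l-k)\,v_{12}p_*&=(S_n+S_{n+2})\,l^n .
\end{aligned}
\tag{A5}
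$$

The kernel $h_{13}$ commutes with multiplication by $k-l$. Subtracting the two lines and dividing by $k-l$ therefore gives $(h_{13}+v_{12}+u_{23})p_*=(S_n+S_{n+2})p_*$. Both color structures have the same eigenvalue, and

$$
\mathbb H\,p_*=2C_F\left(S_n+S_{n+2}-\tfrac32\right)p_*=\gamma_{n+1}\,p_* ,
\tag{A6}
$$

in agreement with Sec. IV A.

As an example, take $n=3$ and $N_c=3$. The images of $k^2$, $kl$ and $l^2$ are the rows of

$$
\frac1{180}\begin{pmatrix}1676&-544&-144\\-315&2160&-450\\-105&-360&1850\end{pmatrix}.
$$

Each column sums to $\gamma_4=314/45$. The other two eigenvalues are $(443\pm\sqrt{4081})/36$, corresponding to exponents 1.26 and 1.69 for $N_f=4$. These are the two that drop out of $M_3$.

## REFERENCES

[1] M. Osipenko *et al.*, Phys. Rev. D **71**, 054007 (2005), hep-ph/0503018.

[2] C. Cocuzza, N. T. Hunt-Smith, W. Melnitchouk, N. Sato and A. W. Thomas, arXiv:2506.13616.

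[3] W. Melnitchouk, arXiv:2609.19620.

[4] E. V. Shuryak and A. I. Vainshtein, Nucl. Phys. B **199**, 451 (1982); **201**, 141 (1982).

[5] X. Ji and P. Unrau, Phys. Lett. B **333**, 228 (1994); B. Ehrnsperger, L. Mankiewicz and A. Schäfer, Phys. Lett. B **323**, 439 (1994).

[6] H. Kawamura, T. Uematsu, J. Kodaira and Y. Yasui, hep-ph/9603338.

[7] I. I. Balitsky and V. M. Braun, Nucl. Phys. B **311**, 541 (1989).

[8] X. Ji, Nucl. Phys. B **402**, 217 (1993).

[9] A. P. Bukhvostov, G. V. Frolov, L. N. Lipatov and E. A. Kuraev, Nucl. Phys. B **258**, 601 (1985).

[10] V. M. Braun, A. N. Manashov and J. Rohrwild, Nucl. Phys. B **826**, 235 (2010), arXiv:0908.1684; see also Y. Ji and A. V. Belitsky, arXiv:1405.2828.

[11] V. M. Braun and A. N. Manashov, arXiv:1108.2394; JHEP **01**, 085 (2012), arXiv:1111.6765.

[12] A. Ali, V. M. Braun and G. Hiller, Phys. Lett. B **266**, 117 (1991).

[13] O. Nachtmann, Nucl. Phys. B **63**, 237 (1973); S. Wandzura, Nucl. Phys. B **122**, 412 (1977); S. Matsuda and T. Uematsu, Nucl. Phys. B **168**, 181 (1980).

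[14] C. Cheung and C.-H. Shen, Phys. Rev. Lett. **115**, 071601 (2015); S. Caron-Huot and M. Wilhelm, JHEP **12**, 010 (2016).

[15] M. Flato and C. Fronsdal, Lett. Math. Phys. **2**, 421 (1978); for four dimensions see F. A. Dolan, J. Math. Phys. **47**, 062303 (2006).

[16] V. M. Braun, G. P. Korchemsky and D. Müller, Prog. Part. Nucl. Phys. **51**, 311 (2003).

[17] N. Beisert, G. Ferretti, R. Heise and K. Zarembo, Nucl. Phys. B **717**, 137 (2005).

[18] V. M. Braun, G. P. Korchemsky and A. N. Manashov, Nucl. Phys. B **603**, 69 (2001), hep-ph/0102313.
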